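\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathsf P}
\newcommand{\ep}{\mathsf E}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\DF}{\mathrm{DF}}

\title{Least squares for the threshold AR(1) model\\ on and beyond the boundary of ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive limit laws for the least-squares estimators of the TAR(1) model outside its ergodic region, for errors with finite variance. When one regime has a unit root, we find exactly the thresholds for which the Dickey--Fuller limit holds. The estimator of the other slope changes its rate and its limit law at the third moment of the left tail of the errors. We also treat the curved part of the boundary, the explosive region, and an unknown threshold.
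\end{abstract}

\section{Introduction}

The first-order threshold autoregression without intercepts is
\begin{equation}\label{model}
Y_{t+1}=T(Y_t)+\e_{t+1},\qquad
T(y)=\begin{cases}\alpha y,& y>r,\\ \beta y,& y\le r,\end{cases}
\end{equation}
where $\e,\e_1,\e_2,\dots$ are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$, and $Y_0$ is independent of them. For errors with a positive density, the model is ergodic exactly when $\alpha<1$, $\beta<1$ and $\alpha\beta<1$ \cite{PW,CPTW}. Chan \cite{Chan} developed least-squares theory in that region. With $I_t=I\{Y_t\le r\}$ and $0/0=0$, the estimators for known $r$ are
\[
\hat\alpha_n=\frac{\sum_{t=1}^{n-1}(1-I_t)Y_tY_{t+1}}{\sum_{t=1}^{n-1}(1-I_t)Y_t^2},\qquad
\hat\beta_n=\frac{\sum_{t=1}^{n-1}I_tY_tY_{t+1}}{\sum_{t=1}^{n-1}I_tY_t^2}.
\]

Pham, Chan and Tong \cite{PCT} studied their consistency outside the ergodic region. Liu, Ling and Shao \cite{LLS} proved that $n(\hat\alpha_n-1)$ has the Dickey--Fuller limit when $\alpha=1$, $\beta<1$, and either $r\le0$ or $\beta=-1$. They also found the limit law of $\hat\alpha_n$ for $\alpha>1$, $\beta\le1$, and left that of $\hat\beta_n$ open. Gao, Tj{\o}stheim and Yin \cite{GTY} treated models with one unit root regime and one stationary regime by the theory of null recurrent chains. Under density and moment assumptions, they obtained rate $n$ for the unit root, and rate $n^{1/4}$ with a normal studentized limit for the other slope. Reflected Brownian limits for related censored and kinked models are in \cite{BD,DMW}.

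We consider
\begin{align*}
&\text{Case I:} &&\alpha=1,\quad \beta<1,\quad r\in\mathbb R;\\
&\text{Case II:} &&\alpha\beta=1,\quad \beta<0,\quad r\ge0;\\
&\text{Case III:} &&\text{(a) }\alpha>1,\quad\text{or}\quad\text{(b) }\alpha<0,\ \beta<0,\ \alpha\beta>1.
\end{align*}
Replacing $Y_t$ by $-Y_t$ exchanges the slopes and changes the signs of $r$ and $\e$. It also moves the point $r$ to the other regime, which does not affect the proofs of the limit laws for the slopes. Up to this reflection, the three cases cover all non-ergodic parameters except the ordinary random walk $\alpha=\beta=1$.

In Case I we give a necessary and sufficient condition for the Dickey--Fuller limit. We show that the rate $n^{1/4}$ for $\hat\beta_n$ fails when $\ep(\e^-)^3=\infty$, find the laws that replace it, and decide when the $t$-statistic is asymptotically normal. In Case II we obtain the joint limit law of the two estimators, for which we know of no earlier result.

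Section 2 states these results, and Sections 3--5 prove them. Section 6 gives the limit law of the threshold estimator. We write $x^\pm=\max(\pm x,0)$ and $\F_t=\sigma(Y_0,\e_1,\dots,\e_t)$. The symbols $\pr_x,\ep_x$ refer to $Y_0=x$, and $C$ is a constant that may change from line to line.

\section{Main results}

Let $W$ be a standard Brownian motion, and put
\[
L(s)=-\min_{u\le s}W(u),\qquad R=W+L,\qquad \ell=L(1),
\]
\[
\DF=\frac{\int_0^1R\,dW}{\int_0^1R^2\,ds}=\frac{R^2(1)-1}{2\int_0^1R^2\,ds}.
\]
Since $R$ has the law of $|W|$, the variable $\DF$ has the Dickey--Fuller distribution. If $|\beta|<1$, let $r^*$ be the upper end of the support of $\sum_{j\ge0}\beta^j\e_{j+1}$. If $\beta\le-1$, let $r^*=\infty$. Always $r^*>0$, and $r^*=\infty$ when $\e$ is unbounded above.

\subsection{Case I}

\begin{theorem}\label{t1}
In Case I, $n(\hat\alpha_n-1)\Rightarrow\DF$ if and only if $r<r^*$.
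\end{theorem}

This contains Theorem 2.1 of \cite{LLS}, and needs no moment of $Y_0$. To describe $\hat\beta_n$, put
\[
U_n=\sum_{t<n}I_tY_t\e_{t+1},\qquad Q_n=\sum_{t<n}I_tY_t^2,\qquad
\rho=\beta^+,\qquad \eta=\sum_{j\ge0}\rho^j\e_{j+1},
\]
\[
H(x)=\int_0^xy^2\,\pr(\e<-y)\,dy=\tfrac13\ep\min(\e^-,x)^3 .
\]
Let $N$ be standard normal, let $\eta_j$ be copies of $\eta$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. These are independent of each other and of $W$. The errors are \emph{spread out} if some sum $\e_1+\dots+\e_j$ has a non-zero absolutely continuous component.

\begin{theorem}\label{t2}
In Case I with $r<r^*$, we have $\hat\beta_n-\beta=O_\pr(n^{-1/4})$. If $\ep(\e^-)^3=\infty$, then $\hat\beta_n-\beta=o_\pr(n^{-1/4})$. The limits in (i)--(iii) hold jointly with that of Theorem \ref{t1}.
\begin{enumerate}
\item[(i)] Suppose that $\ep(\e^-)^3<\infty$ and the errors are spread out. Let $\pi$ be the invariant measure of the chain, normalized by $(\beta-1)\int_{y\le r}y\,\pi(dy)=\sigma$. Then $c_\pi=\int_{y\le r}y^2\pi(dy)$ is finite, and
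\[
n^{1/4}(\hat\beta_n-\beta)\Rightarrow\sigma N/\sqrt{c_\pi\ell}.
\]
\item[(ii)] Suppose that $H$ is unbounded and slowly varying. Let $b_n\to\infty$ satisfy $b_n^2\sim(2/\sigma)\sqrt n\,H(b_n)$. Then
\[
b_n(\hat\beta_n-\beta)\Rightarrow\sigma\sqrt{1-\rho^2}\,N/\sqrt\ell.
\]
\item[(iii)] Suppose that $\pr(\e<-x)$ is regularly varying with index $-1-\kappa$, where $1\le\kappa<2$. Let $(2/\sigma)\sqrt n\,\ep(\e^--b_n)^+\to1$. Then
\[
b_n(\hat\beta_n-\beta)\Rightarrow-\frac{1-\rho^2}{\ell^{1/\kappa}}\,
\frac{\sum_j\Gamma_j^{-1/\kappa}\eta_j}{\sum_j\Gamma_j^{-2/\kappa}} .
\]
\item[(iv)] Suppose that $\ep(\e^-)^3=\infty$ or that the errors are spread out. Then $\sqrt{Q_n}(\hat\beta_n-\beta)/\sigma\Rightarrow N$ if and only if $H$ is slowly varying.
\end{enumerate}
\end{theorem}

\begin{remark}
In (iii), $b_n$ is regularly varying with index $1/(2\kappa)\in(1/4,1/2]$. Thus a heavier left tail gives a faster estimator. It also invalidates the usual confidence interval, although the variance is finite. Part (iv) is analogous to the theorem of Gin\'e, G\"otze and Mason \cite{GGM} on Student's statistic, with the third moment in place of the second.
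\end{remark}

\begin{remark}
Part (i) extends the result of \cite{GTY} to the exact moment condition and to every $\beta<1$. It is false without some smoothness of the errors; see Remark \ref{example}. We do not know whether the $t$-statistic is always asymptotically normal when $\ep(\e^-)^3<\infty$ and the errors are not spread out.
\end{remark}

\subsection{Case II}

\begin{theorem}\label{t3}
Let $W_+,W_-$ be independent standard Brownian motions, and take $W=(\beta W_++W_-)/\sqrt{1+\beta^2}$. In Case II with $r<r^*$,
\[
n(\hat\alpha_n-\alpha,\ \hat\beta_n-\beta)\Rightarrow
\frac{2}{\sqrt{1+\beta^2}\,\int_0^1R^2\,ds}
\Big(\int_0^1R\,dW_+,\ \beta\int_0^1R\,dW_-\Big).
\]
In particular, $n(\hat\alpha_n\hat\beta_n-1)/2\Rightarrow\DF$. If $r\ge r^*$, then $\hat\alpha_n$ is a.s.\ eventually constant.
\end{theorem}

Thus the Dickey--Fuller tables also apply to testing the curved part of the boundary.

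\subsection{Case III}

Put $\lambda=\alpha$ in (a) and $\lambda=\alpha\beta$ in (b). Let $\zeta_1,\zeta_2$ be independent copies of $(1-\lambda^{-2})\sum_{j\ge0}\lambda^{-j}\e_{j+1}$, independent of the chain.

\begin{theorem}\label{t4}
In Case III, suppose that $\mathcal E=\{\sup_tY_t=\infty\}$ has positive probability. The following hold conditionally on $\mathcal E$.
\begin{enumerate}
\item[(a)] $\alpha^{-n}Y_n\to\xi>0$ a.s., $\hat\beta_n$ is eventually constant, and $\alpha^{n-1}(\hat\alpha_n-\alpha)\Rightarrow\zeta_1/\xi$.
\item[(b)] Let $n\to\infty$ through integers of one parity. Then $\lambda^{-n/2}(Y_{n-1}\vee Y_{n-2},\,Y_{n-1}\wedge Y_{n-2})$ converges a.s.\ to some $(\xi_1,\xi_2)$ with $\xi_1>0>\xi_2$, and
\[
\lambda^{n/2}(\hat\alpha_n-\alpha,\ \hat\beta_n-\beta)\Rightarrow(\zeta_1/\xi_1,\ \zeta_2/\xi_2).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta\le1$, part (a) is Theorem 2.2 of \cite{LLS} under conditions which give $\pr(\mathcal E)=1$. If $\e$ is unbounded, then $\sup|Y_t|=\infty$ a.s., so the theorem and its reflection cover almost all paths in (b) and when $\alpha,\beta>1$. We make no claim about paths that stay bounded.
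\end{remark}

\section{Proofs of Theorems \ref{t1} and \ref{t3}}

In Cases I and II the limits do not depend on $Y_0$, so we take $Y_0$ non-random. Terms with $t=0$ are negligible, and in Sections 3 and 4 we add them freely.

Put $V(y)=y^+$ and $v=\sigma$ in Case I. Put $V(y)=\max(y,\beta y)$ and $v^2=\sigma^2(1+\beta^2)/2$ in Case II. In both cases $V$ is convex, and
\begin{equation}\label{inv}
V(T(y))=V(y)\qquad\text{whenever }V(y)>r^+.
\end{equation}
With $c=r^++1$, define
\[
\theta_t=V'(T(Y_t))I\{V(Y_t)>c\},\qquad M_k=\sum_{t<k}\theta_t\e_{t+1},
\]
\[
W_n(s)=\frac{M_{[ns]}}{v\sqrt n},\qquad \ell_{nk}=-\frac{\min_{j\le k}M_j}{v\sqrt n}.
\]
On $\{V(Y_t)>c\}$, $\theta_t$ equals $1$ in Case I and $\beta(1-I_t)+I_t$ in Case II. We first identify the limit of the process.

\begin{theorem}\label{fclt}
In Case I or II with $r<r^*$, we have $W_n\Rightarrow W$ in $D[0,1]$, and
\[
\ep\max_{k\le n}\Big|\frac{V(Y_k)}{v\sqrt n}-W_n(k/n)-\ell_{nk}\Big|\to0.
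\]
\end{theorem}

The proof uses three lemmas. Fix $a_0>0$ such that $\pr(\e>a_0)$ and $\pr(\e<-a_0)$ are both positive.

\begin{lemma}\label{escape}
In Case I or II, the following hold.
\begin{enumerate}
\item[(i)] If $r<r^*$, then for each $K$ there are $m$ and $p_0>0$ such that $\pr_x(\max_{k\le m}Y_k>K)\ge p_0$ for all $|x|\le K$.
\item[(ii)] If $r\ge r^*$, then a.s.\ $Y_t\le r$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Until it exceeds $r$, the chain is a linear autoregression with slope $\beta$. If $|\beta|<1$, the law of that autoregression converges, uniformly in $|x|\le K$, to a law that charges $(r,\infty)$. If $\beta\le-1$, errors of size greater than $a_0$ with the sign of $\beta Y_t$ make it alternate in sign and grow by at least $a_0$ at each step. In either case $r$ is exceeded within a bounded time, with probability bounded below.

Above $r$, the chain rises by at least $a_0$ after an error greater than $a_0$ in Case I. In Case II it does so after an error less than $-a_0$ followed by one greater than $a_0$.

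(ii) Let $\underline e,\bar e$ be the ends of the support of $\e$. If $\beta\ge0$, then $r^*=\bar e/(1-\beta)$. So $(-\infty,r]$ is absorbing, and a centred random walk reaches it.

If $\beta<0$, then $r^*=(\bar e+\beta\underline e)/(1-\beta^2)>\bar e$, and $[\beta r+\underline e,r]$ is absorbing. Started above $r$, the sequence $Y_t$ (Case I) or $Y_{2t}$ (Case II) is a centred random walk until it falls to $r$ or below. Its steps are at least $\beta\bar e+\underline e$, and $r+\beta\bar e>\beta r$. Hence it lands in the absorbing interval.
\end{proof}

In Case I, put $Z_t=(r-Y_t)^+$. From \eqref{model},
\begin{equation}\label{Z}
|Z_{t+1}-\rho Z_t|\le C+|\e_{t+1}|\ \text{ if }I_t=1,\qquad Z_{t+1}\le|\e_{t+1}|\ \text{ if }I_t=0.
\end{equation}
Let $e_n=1+|Y_0|+\max_{t\le n}|\e_t|$. Then $\ep e_n^2=o(n)$, and $\max_{t\le n}Z_t\le Ce_n$ in Case I. The next lemma is a comparison with the Skorokhod reflection map, a standard tool for perturbed random walks \cite{IPP,Pil}.

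\begin{lemma}\label{sand}
Let $g=(V-c)^+$, $X_t=g(Y_t)$ and $\Delta_{t+1}=X_{t+1}-X_t-\theta_t\e_{t+1}$. Then, for $k\le n$,
\[
0\le\Delta_k\le Ce_n,\qquad 0\le X_k-\Big(M_k-\min_{j\le k}M_j\Big)\le Ce_n .
\]
\end{lemma}

\begin{proof}
Convexity and \eqref{inv} give $\Delta_k\ge0$. Hence $X_k\ge M_k-M_j$ for all $j\le k$.

Suppose that $\Delta_j>0$. Then either $X_{j-1}=0$, or a corner of $g$ lies between $T(Y_{j-1})$ and $Y_j$. In the first case $|Y_{j-1}|\le Ce_n$, and in the second $|Y_j|\le C+|\e_j|$. So $X_j\le Ce_n$ and $\Delta_j\le Ce_n$. Now let $j$ be the last time up to $k$ with $\Delta_j>0$, or $j=0$ if there is none. Then $X_k=X_j+M_k-M_j$, which gives the upper bound.
\end{proof}

\begin{lemma}\label{occ}
In Case I or II with $r<r^*$,
\begin{equation}\label{green}
\sup_x\sum_{t<n}\pr(x\le Y_t\le x+1)\le C\sqrt n.
\end{equation}
In Case I, moreover,
\begin{equation}\label{ui}
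\sum_{t<n}\ep(1+Z_t)I_t\le C\sqrt n,\qquad
\lim_{K\to\infty}\sup_n\frac1{\sqrt n}\sum_{t<n}\ep(Z_t-K)^+=0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{sand} and Doob's inequality, $\ep V(Y_n)\le C\sqrt n$. By \eqref{inv}, $(V(Y_t)-x)^+$ is a submartingale for each $x\ge r^+$.

Given $K$, take $x$ so large that this submartingale vanishes when $|Y_t|\le K$. By Lemma \ref{escape}(i) and optional stopping, its expected increment over $m$ steps from such a state is at least $p_0$, for suitable $m,p_0$. Summing over $t$ gives $\sum_{t<n}\pr(|Y_t|\le K)\le C_K\sqrt n$.

Next, there are $a_1,p_1>0$ such that, from any state with $V>r^+$, $V$ increases by at least $2a_1$ in one step with probability at least $p_1$. Hence, for $x>r^++a_1$,
\[
a_1p_1\sum_{t<n}\pr(x-a_1\le V(Y_t)\le x)\le\ep(V(Y_n)-x)^+\le C\sqrt n .
\]
This proves \eqref{green} in Case II, and for $x\ge r$ in Case I.

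In Case I, with $S_k=\e_1+\dots+\e_k$,
\begin{equation}\label{push}
(\beta-1)\sum_{t<k}I_tY_t=Y_k-Y_0-S_k .
\end{equation}
So $\sum_{t<n}\ep(-Y_t)I_t\le C\sqrt n$. Together with the bound for compact sets, this gives the first part of \eqref{ui} and the rest of \eqref{green}. Finally, by \eqref{Z},
\begin{align*}
(Z_{t+1}-K)^+\le{}&\rho(Z_t-K)^++I_t\big(C+|\e_{t+1}|-(1-\rho)K\big)^+\\
&+(1-I_t)(r-Y_t-\e_{t+1}-K)^+ .
\end{align*}
Take expectations and sum. For $K\ge Z_0$, the sum in the second part of \eqref{ui} is at most
\[
C\sqrt n\Big\{\ep\big(C+|\e|-(1-\rho)K\big)^++\sum_{j\ge0}\ep(\e^--j-K)^+\Big\}.
\]
The expression in braces tends to zero because $\ep\e^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fclt}]
The approximation follows from Lemma \ref{sand}. Put $S_k^+=\sum_{t<k}(1-I_t)\e_{t+1}$ and $S_k^-=S_k-S_k^+$. By Lemma \ref{occ}, $\sum_{t<n}\pr(V(Y_t)\le c)=O(\sqrt n)$. So, up to errors whose maximum over $k\le n$ is $O(n^{1/4})$ in $L^2$, $M_k$ equals both $S_k$ and $S_k^+$ in Case I, and equals $\beta S_k^++S_k^-$ in Case II. In Case I, Donsker's theorem completes the proof.

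In Case II, for large $K$,
\[
\pr(I_{t+1}=I_t)\le\pr(|Y_t|\le K)+\pr(|\e|>K/C).
\]
By \eqref{green}, the regimes therefore alternate at all but $o_\pr(n)$ steps. Hence $n^{-1}\sum_{t<ns}I_t\to s/2$, uniformly in $s$, in probability. The martingales $S^\pm$ are orthogonal, so the martingale functional central limit theorem gives
\begin{equation}\label{two}
(S^+_{[n\cdot]},S^-_{[n\cdot]})\big/\big(\sigma\sqrt{n/2}\big)\Rightarrow(W_+,W_-).
\end{equation}
Thus $W_n\Rightarrow W$.
\end{proof}

We use the following case of \cite[Theorem 2.2]{KP}. If adapted integrands and $L^2$-bounded martingale integrators converge jointly in the Skorokhod topology, then the stochastic integrals converge jointly with them.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $r<r^*$. Since $|(1-I_t)Y_t-V(Y_t)|\le|r|$, Theorem \ref{fclt} gives, jointly with $W_n\Rightarrow W$,
\[
\frac1n\sum_{t<n}(1-I_t)Y_t\e_{t+1}\Rightarrow\sigma^2\int_0^1R\,dW,\qquad
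\frac1{n^2}\sum_{t<n}(1-I_t)Y_t^2\Rightarrow\sigma^2\int_0^1R^2\,ds.
\]
The ratio is $\DF$. If $r\ge r^*$, then $\hat\alpha_n$ is eventually constant by Lemma \ref{escape}(ii). So $n(\hat\alpha_n-1)$ tends a.s.\ to $0$ or $\pm\infty$, and cannot converge in law to $\DF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $Y_t=V(Y_t)$ if $I_t=0$, and $Y_t=\alpha V(Y_t)+O(1)$ if $I_t=1$. By Theorem \ref{fclt} and \eqref{two}, the two sums $n^{-1}\sum(1-I_t)Y_t\e_{t+1}$ and $n^{-1}\sum I_tY_t\e_{t+1}$ converge jointly to
\[
\frac{v\sigma}{\sqrt2}\int_0^1R\,dW_+\qquad\text{and}\qquad\frac{\alpha v\sigma}{\sqrt2}\int_0^1R\,dW_- .
\]
Each regime occupies half of every time interval in the limit. So the two denominators, divided by $n^2$, converge jointly with these to $\frac12v^2\int R^2$ and $\frac12\alpha^2v^2\int R^2$. This gives the joint limit.

The statement about the product follows from
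\[
\hat\alpha_n\hat\beta_n-1=\beta(\hat\alpha_n-\alpha)+\alpha(\hat\beta_n-\beta)+O_\pr(n^{-2}).
\]
The last assertion follows from Lemma \ref{escape}(ii).
\end{proof}

\section{Proof of Theorem \ref{t2}}

Throughout this section $r<r^*$. We write $A_{nk}\simeq A'_{nk}$ if $\max_{k\le n}|A_{nk}-A'_{nk}|\to0$ in probability. Put
\[
\omega=(1-\rho^2)^{-1},\qquad \Pi(dx)=\pr(\e<-x)\,dx\ \text{ on }(0,\infty),\qquad \bar\Pi(x)=\ep(\e^--x)^+ .
\]
Thus $\bar\Pi(x)=\Pi(x,\infty)=o(1/x)$. Parts (ii) and (iii), and the necessity in (iv), will follow from one limit theorem.

\begin{theorem}\label{levy}
Consider Case I. Suppose that, along some sequence of $n$, $b_n^2/\sqrt n\to\infty$ and the measures
\[
\mu_n(dx)=(2/\sigma)\sqrt n\,b_n(x^2\wedge1)\,\pr(\e<-b_nx)\,dx
\]
converge weakly on $[0,\infty)$ to a finite measure $\mu$. Then, along this sequence, $(W_n,U_n/b_n,Q_n/b_n^2)\Rightarrow(W,U,Q)$, where
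\[
U=\sigma\sqrt{\omega\mu\{0\}\ell}\;N-\sum_jx_j\eta_j,\qquad Q=\omega\Big(\mu\{0\}\ell+\sum_jx_j^2\Big).
\]
Given $W$, the points $x_j$ form a Poisson process on $(0,\infty)$ with intensity $\ell\mu(dx)/(x^2\wedge1)$, independent of $N$ and the $\eta_j$.
\end{theorem}

The first lemma gives conditional limit laws given $W$. For Gaussian limits, results of this type are familiar in nonlinear cointegration \cite{PP,Wang}.

\begin{lemma}\label{mix}
Consider Case I or II. Let $B_n\subset\{V\le c\}$ be a Borel set, possibly empty, such that the times $\tau_t=\min\{j\ge t:Y_j\notin B_n\}$ are a.s.\ finite. Put $\G_t=\F_{\tau_t}$. Let $z_t=z_{nt}$ be real and $\G_t$-measurable, and let $a_t=\ep(e^{iz_t}-1\mid\G_{t-1})$. Suppose that $\sum_{t\le n}|a_t|^2\to0$ in probability, and that $\sum_{t\le k}a_t\simeq\psi\ell_{nk}$ for a constant $\psi\in\mathbb C$. Then, for bounded continuous $F$,
\[
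\ep F(W_n)\exp\Big(i\sum_{t\le n}z_t\Big)\to\ep F(W)e^{\psi\ell}.
\]
\end{lemma}

\begin{proof}
Fix $K$. Replace $z_t$ by zero from the first $t$ at which $\ell_{n,t-1}>K$, or $|\sum_{j\le t}a_j|>|\psi|K+1$, or $\sum_{j\le t}|a_j|^2>1$. This rule is predictable. The partial sums of $a_t$ and $|a_t|^2$ are now bounded, and $\sum_{t\le k}a_t\simeq\psi(\ell_{nk}\wedge K)$.

Let $w_t=(M_t-M_{t-1})/(v\sqrt n)$. If $Y_{t-1}\in B_n$, then $w_t=0$; otherwise $\tau_{t-1}=t-1$. So $w_t$ has the same conditional law given $\G_{t-1}$ as given $\F_{t-1}$. For a real step function $f$, put
\[
\Phi_k=\exp\sum_{t\le k}(iz_t-a_t),\qquad
\Psi_k=\prod_{t\le k}\frac{e^{if(t/n)w_t}}{\ep(e^{if(t/n)w_t}\mid\G_{t-1})}.
\]
Both are bounded uniformly for large $n$, and $\Psi$ is a martingale whose increments have conditional variance at most $C/n$. Since $\ep(|e^{iz_t}-1|^2\mid\G_{t-1})=2|\operatorname{Re}a_t|$, the Cauchy--Schwarz inequality gives
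\begin{equation}\label{incr}
\big|\ep(\Phi_t\Psi_t-\Phi_{t-1}\Psi_{t-1}\mid\G_{t-1})\big|\le C|a_t|^2+C\big(|\operatorname{Re}a_t|/n\big)^{1/2}.
\end{equation}
As $\operatorname{Re}a_t\le0$, the sum of the right side over $t\le n$ is bounded.

This sum also tends to zero in probability. Indeed, split time into $m$ equal blocks and apply Cauchy--Schwarz in each. The sum of the last terms is then at most a quantity converging in law to
\[
C\sum_{j\le m}m^{-1/2}\{L(j/m)-L((j-1)/m)\}^{1/2}.
\]
This tends to zero a.s.\ as $m\to\infty$, because $L$ increases only on a closed null set.

Hence $\ep\Phi_n\Psi_n\to1$. The product of the denominators in $\Psi_n$ tends to $\exp(-\frac12\int f^2)$ in probability, so
\[
\ep\exp\Big\{i\sum z_t-\psi(\ell_{nn}\wedge K)+i\int f\,dW_n\Big\}\to\exp\Big(-\frac12\int f^2\Big).
\]
The complex measures $A\mapsto\ep[\exp\{i\sum z_t-\psi(\ell_{nn}\wedge K)\};W_n\in A]$ are dominated by a fixed multiple of the law of $W_n$. So they are relatively compact, and the last display shows that they converge to Wiener measure. Integrate $F(w)\exp\{\psi(K\wedge(-\min w))\}$ against them, and let $K\to\infty$.
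\end{proof}

The next lemma counts deep entrances to the lower regime. These start far above $r$, where the occupation measure is nearly flat. This is why no smoothness of the errors is needed.

\begin{lemma}\label{flat}
In Case I, let $b_n^2/\sqrt n\to\infty$. Let $\phi_n$ be non-decreasing on $[0,\infty)$, with $0\le\phi_n(x)\le C\min(x^2/b_n^2,1)$ and $(2/\sigma)\sqrt n\int\phi_n\,d\Pi\to\gamma<\infty$. Then
\[
\sum_{t<k}(1-I_t)\,\ep(\phi_n(Z_{t+1})\mid\F_t)\simeq\gamma\ell_{nk}.
\]
\end{lemma}

\begin{proof}
The function $G(u)=\ep(\e-u)^+-u^-$ is non-negative and unimodal, with integral $\sigma^2/2$. Put $\Xi_k(x)=\sum_{t<k}(1-I_t)G(x-Y_t)$. By \eqref{green}, $\ep\Xi_n(x)\le C\sqrt n$ for all $x$. We claim that
\begin{equation}\label{tanaka}
\ep\max_{k\le n}|\Xi_k(x)-\sigma\sqrt n\,\ell_{nk}|=o(\sqrt n)\qquad\text{if }x\to\infty,\ x=o(\sqrt n).
\end{equation}
For $x>r^+$ we have the discrete Tanaka formula
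\[
(Y_k-x)^+-(Y_0-x)^+-S_k^+=\Xi_k(x)+\widetilde M_k+\sum_{t<k}I_t(Y_{t+1}-x)^+ .
\]
Here $\widetilde M$ is the martingale obtained by centring the terms $(1-I_t)\{(x-Y_{t+1})^+-(x-Y_t)^+\}$. These are bounded by $|\e_{t+1}|$, and vanish if $Y_t>2x$ and $|\e_{t+1}|\le x$. Thus
\[
\ep\widetilde M_n^2\le C(1+x)\sqrt n+n\ep\e^2I\{|\e|>x\}=o(n).
\]
The last sum in the Tanaka formula has mean $o(\sqrt n)$ by \eqref{ui}, since $Y_{t+1}\le C(1+Z_t)+\e_{t+1}$ when $I_t=1$. Theorem \ref{fclt} applied to the left side now gives \eqref{tanaka}.

Let $g_n(y)=I\{y>r\}\,\ep\phi_n((r-y-\e)^+)$. It is non-increasing on $(r,\infty)$, and
\[
\int g_n=\int\phi_n\,d\Pi,\qquad \sup g_n\le Cb_n^{-2}=o(n^{-1/2}),\qquad \int_{r+x}^\infty g_n\le C\bar\Pi(x).
\]
So there are $x_n\to\infty$ and $x_n'=o(\sqrt n)$ such that $g_n$ has mass $o(n^{-1/2})$ outside $[x_n,x_n']$. The estimate \eqref{tanaka} is uniform on this interval. Integrating it against $g_n(x)\,dx$ gives
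\[
\int G(u)\sum_{t<k}(1-I_t)g_n(Y_t+u)\,du\simeq\frac{\sigma^2}2\gamma\ell_{nk}.
\]
By \eqref{green} and monotonicity,
\[
\sum_{t<n}\ep|g_n(Y_t+u)-g_n(Y_t)|\le C\sqrt n\min\Big\{(1+|u|)\sup g_n,\ \sup g_n+\int g_n\Big\}.
\]
This is bounded, and tends to zero for each $u$. By dominated convergence we may replace $g_n(Y_t+u)$ by $g_n(Y_t)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{soj}
In Case I, start the chain at $r-x$, where $x\ge0$. Let $\tau$ be its first time above $r$, and put $u=\sum_{j<\tau}Y_j\e_{j+1}$ and $q=\sum_{j<\tau}Y_j^2$. Then $\ep u=0$, and
\[
\ep\tau+\ep(u+x\eta)^2+\ep(\sqrt q-\sqrt\omega\,x)^2\le C(1+x).
\]
\end{lemma}

\begin{proof}
By \eqref{Z}, the drift of $Z_j$ before $\tau$ is at most $C$. It is at most $-1$ when $Z_j>K$, for a large $K$. By Lemma \ref{escape}(i), the expected number of $j<\tau$ with $Z_j\le K$ is bounded uniformly in $x$. Hence $\ep\tau\le x+C$.

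Since $Z_\tau=0$, \eqref{Z} and Young's convolution inequality give $\ep\sum_j(Z_{j\wedge\tau}-\rho^jx)^2\le C\ep\tau$. Therefore
\[
\ep\sum_{j\ge0}\big(Y_jI\{j<\tau\}+\rho^jx\big)^2\le C(1+x).
\]
The claims follow from the martingale isometry and the triangle inequality in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
If a sojourn in the lower regime starts at time $t\ge1$, let $u_t,q_t$ be its sums as in Lemma \ref{soj}. Otherwise put $u_t=q_t=0$. By \eqref{Z}, $Z_n$ is tight. So $\sum_{t\le n}(u_t,q_t)$ differs from $(U_n,Q_n)$ by $O_\pr(1)$. We apply Lemma \ref{mix} with $B_n=(-\infty,r]$ and $z_t=\lambda_1u_t/b_n+\lambda_2q_t/b_n^2$.

Put $\chi(x)=\ep\exp(-i\lambda_1x\eta+i\lambda_2\omega x^2)-1$. For centred variables $A,A'$, we have $|\ep e^{iA}-\ep e^{iA'}|\le\ep|A-A'|(|A|+|A'|)$. Also $\ep|q-\omega x^2|\le C(1+x)^{3/2}$ by Lemma \ref{soj}. Hence, given a sojourn starting with $Z_t=x$, the mean of $e^{iz_t}-1$ differs from $\chi(x/b_n)$ by at most a constant times
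\[
\min\{(1+x)^{3/2}b_n^{-2},1\}\le C_\delta b_n^{-2}+\delta\min(x^2/b_n^2,1)+I\{x>b_n/\delta\},
\]
for any $\delta\in(0,1)$. The expected number of sojourns is $O(\sqrt n)=o(b_n^2)$. Lemma \ref{flat} controls the other two terms. Letting $\delta\to0$ gives $\sum_{t\le n}|a_t-\tilde a_t|\to0$ in probability, where
\[
\tilde a_t=(1-I_{t-1})\,\ep(\chi(Z_t/b_n)\mid\F_{t-1}).
\]

The function $\bar\chi(x)=\chi(x)/(x^2\wedge1)$ is bounded and continuous on $[0,\infty)$, with $\bar\chi(0)=\omega(i\lambda_2-\lambda_1^2\sigma^2/2)$. Apply Lemma \ref{flat} to
\[
\phi_n(x)=\min(x^2/b_n^2,1)\,I\{x>b_nx_0\},
\]
for $x_0=0$ and for continuity points $x_0>0$ of $\mu$. Approximating $\bar\chi$ by step functions, we obtain $\sum_{t\le k}\tilde a_t\simeq\ell_{nk}\int\bar\chi\,d\mu$. Moreover $\max|\tilde a_t|\le Cb_n^{-2}$ and $\sum|\tilde a_t|=O_\pr(1)$. So Lemma \ref{mix} applies with $\psi=\int\bar\chi\,d\mu$. Finally, $e^{\psi\ell}$ is the conditional characteristic function of $(U,Q)$ given $W$.
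\end{proof}

For part (i) and for Section 6 we need an ergodic theorem.

\begin{lemma}\label{harris}
In Case I or II with spread-out errors, the chain is Harris recurrent. Its invariant measure $\pi$ can be normalized so that
\[
n^{-1/2}\sum_{t<k}f(Y_t)\simeq\pi(f)\ell_{nk}\qquad\text{for all }f\in L^1(\pi).
\]
Every $f\ge0$ with $\sum_{t<n}f(Y_t)=O_\pr(\sqrt n)$ belongs to $L^1(\pi)$.
\end{lemma}

\begin{proof}
Let $h(y)=\ep_y\Delta_1$, which is non-negative and locally bounded. By Lemma \ref{sand}, $n^{-1/2}\sum_{t\le k}\Delta_t\simeq v\ell_{nk}$ and $\ep\sum_{t\le n}\Delta_t^2\le C\ep(e_n\sum_{t\le n}\Delta_t)=o(n)$. Hence
\begin{equation}\label{h}
n^{-1/2}\sum_{t<k}h(Y_t)\simeq v\ell_{nk}.
\end{equation}
Where $V(y)$ is large, $h(y)\le C\ep(|\e|-|y|/C)^+$. For $y\le r$ in Case I, $h(y)\le C(1+|y|)$. By Lemma \ref{occ}, the terms with $|Y_t|>K$ contribute arbitrarily little to \eqref{h} when $K$ is large. So, with probability close to one, $[-K,K]$ is visited at least a small multiple of $\sqrt n$ times before time $n$. In particular, a.s.\ some compact set is visited infinitely often.

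We next find an interval $J$ such that, for each $K$ and some $m,\delta>0$,
\begin{equation}\label{minor}
\sum_{k\le m}\pr_x(Y_k\in A)\ge\delta\,\mathrm{Leb}(A\cap J),\qquad |x|\le K .
\end{equation}
Restrict the errors to $[-K_0,K_0]$, with $K_0$ large. Far above $r$, $Y_t$ (Case I) or $Y_{2t}$ (Case II) then moves as a random walk with steps bounded by some $d$. This walk can step down by at least $a_0$. Since the errors are spread out, some convolution power of its step law dominates a multiple of Lebesgue measure on an interval of length $d+1$.

Fix a sufficiently high window of width $d$. By Lemma \ref{escape}(i), followed by downward steps, the window is reached from $[-K,K]$ within a bounded time, with probability bounded below. From all points of the window, the convolution power covers one common unit interval $J$. This proves \eqref{minor}.

By the conditional Borel--Cantelli lemma, the chain is Harris recurrent. It therefore has a $\sigma$-finite invariant measure, unique up to scale, and ratios of sums of integrable functions converge a.s.\ to the ratios of their integrals \cite[Theorems 10.0.1 and 17.3.2]{MT}. By \eqref{minor} and invariance, $\pi$ is finite on compact sets.

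Comparing $f$ with the indicator of a large compact set gives the last assertion of the lemma. It also gives $0<\pi(h)<\infty$. Normalize $\pi(h)=v$, and compare $f$ with $h$ in \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{push} and Theorem \ref{fclt},
\begin{equation}\label{lin}
n^{-1/2}(\beta-1)\sum_{t<k}I_tY_t\simeq\sigma\ell_{nk}.
\end{equation}
Since $\sum_{t<n}I_t=O_\pr(\sqrt n)$, Cauchy--Schwarz gives $\sqrt n/Q_n=O_\pr(1)$. Chebyshev's inequality for the stopped martingale $U$ gives, for $x,y>0$,
\[
\pr(|U_n|>xQ_n,\ Q_n\ge y)\le\sum_{j\ge0}\pr(|U_n|>x2^jy,\ Q_n\le2^{j+1}y)\le\frac{4\sigma^2}{x^2y}.
\]
Thus $U_n/Q_n=O_\pr(n^{-1/4})$.

If $H$ is unbounded, use Lemma \ref{flat} with $\phi_n(x)=(x\wedge n^{1/4})^2/b_n^2$ and $b_n^2=\sqrt n\int(x\wedge n^{1/4})^2\,\Pi(dx)$. As $\sup\phi_n\to0$, the sum $\sum(1-I_t)\phi_n(Z_{t+1})$ differs from its compensator by $o_\pr(1)$. Hence $Q_n/\sqrt n\to\infty$ in probability, and $U_n/Q_n=o_\pr(n^{-1/4})$.

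(i) By Lemmas \ref{soj} and \ref{occ},
\[
\ep Q_n\le C\sqrt n\Big(1+\sum_{j\ge0}\ep\{(\e^--j)^+\}^2\Big)=O(\sqrt n).
\]
So Lemma \ref{harris} gives $c_\pi<\infty$ and
\begin{equation}\label{Q}
Q_k/\sqrt n\simeq c_\pi\ell_{nk}.
\end{equation}
By \eqref{lin}, the normalization of $\pi$ in that lemma is the one in the theorem. It follows from \eqref{Q} that $\max_{t<n}I_tY_t^2=o_\pr(\sqrt n)$.

Use Lemma \ref{mix} with $B_n=\varnothing$ and $z_t=\lambda_1n^{-1/4}I_{t-1}Y_{t-1}\e_t$. Expanding the characteristic function of $\e$ gives its hypotheses, with $\psi=-\lambda_1^2\sigma^2c_\pi/2$. Hence
\[
(W_n,\ n^{-1/4}U_n,\ n^{-1/2}Q_n)\Rightarrow(W,\ \sigma\sqrt{c_\pi\ell}\,N,\ c_\pi\ell).
\]

(ii) By \cite[Section VIII.9]{Feller}, $H$ is slowly varying if and only if $x^2\bar\Pi(x)/H(x)\to0$. Thus $\mu_n\to\delta_0$, and Theorem \ref{levy} applies.

(iii) By Karamata's theorem, $\mu_n$ converges to $(x^2\wedge1)\kappa x^{-\kappa-1}dx$. Theorem \ref{levy} applies with $x_j=(\ell/\Gamma_j)^{1/\kappa}$.

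In all three parts the convergence is joint with $W_n$. Since $\DF$ is a function of $W$, it is also joint with that of $n(\hat\alpha_n-1)$.

(iv) Sufficiency follows from the joint limits of $U_n$ and $Q_n$ in (i) and (ii). Suppose that $H$ is not slowly varying. Then $H$ is unbounded, and there are $s_j\to\infty$ with $H(s_j)\le Cs_j^2\bar\Pi(s_j)$. Let $y_j$ maximize $y\bar\Pi(y)$ over $y\ge s_j$. Then $\bar\Pi(xy_j)\le\bar\Pi(y_j)/x$ for $x\ge1$, and
\[
\int(x\wedge y_j)^2\,\Pi(dx)\le H(s_j)+s_j^2\bar\Pi(s_j)+2\int_{s_j}^{y_j}x\bar\Pi(x)\,dx\le Cy_j^2\bar\Pi(y_j).
\]
Choose $n=n_j$ with $(2/\sigma)\sqrt n\,\bar\Pi(y_j)\to1$, and put $b_n=y_j$. These bounds show that $b_n^2/\sqrt n\to\infty$, and that the measures $\mu_n$ are bounded and tight. Along a subsequence, Theorem \ref{levy} applies with $\mu[1,\infty)\ge1$.

With positive probability there is then at least one point $x_j$. Condition on $W$ and the points, which determine $Q$. Since $\ep|\eta|^3=\infty$, we find that $\ep[\,|U/\sqrt Q|^3;\,Q>0]=\infty$. If the $t$-statistic converged to $N$, the portmanteau theorem would bound this expectation by $\sigma^3\ep|N|^3$. This is a contradiction.
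\end{proof}

\begin{remark}\label{example}
Part (i) can fail for lattice errors. Take $\beta=-2$, $r=0$, $\e=\pm1$ and $Y_0=-y_0\in(-1,0)$. If $y_0$ is not a dyadic rational, the successive values of the chain in the lower regime are the non-random numbers $-y_j$, where $y_{j+1}=-2y_j\bmod1$.

This map has full branches on $(0,\frac12)$ and $(\frac12,1)$, with fixed points $\frac13$ and $\frac23$. Let $m_i=2^{2^i}$. Choose $y_0$ so that, for $m_{i-1}\le j<m_i$, $y_j$ lies in the first branch if $i$ is even and in the second if $i$ is odd. For $n=m_{i-1}m_i$ we have $m_{i-1}\ll\sqrt n\ll m_i$. By \eqref{lin}, relation \eqref{Q} holds with constant $1/9$ along even $i$ and $2/9$ along odd $i$. The proof of (i) then gives $n^{1/4}(\hat\beta_n-\beta)$ the two subsequential limits $3N/\sqrt\ell$ and $3N/\sqrt{2\ell}$.
\end{remark}

\section{Proof of Theorem \ref{t4}}

We first find the behaviour of $Y_t$ on $\mathcal E$. Let $A_k=\alpha^k$ in (a). In (b), let $A_k=\alpha\beta\alpha\cdots$, with $k$ factors. Start the chain at $x>0$ with $x\inf_{k\ge0}|A_k|>2|r|$. On the event $\sum_j|\e_j/A_j|<x/2$, induction gives
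\[
Y_k=A_k\Big(x+\sum_{j\le k}\e_j/A_j\Big)\qquad\text{for all }k,
\]
so $Y_k/A_k$ has a positive limit. The probability of this event tends to one as $x\to\infty$. Apply the strong Markov property at the first passage above $K$, and let $K\to\infty$. It follows that, a.s.\ on $\mathcal E$, the path is of this form from some time on. This proves the almost sure assertions.

Let $d=1$ in (a) and $d=2$ in (b), and let $n_+$ be the last time before $n$ in the upper regime. On $\mathcal E$, $Y_{n_+-dj}/Y_{n_+}\to\lambda^{-j}$ for each $j$. These ratios are bounded by $\lambda^{-j}$ times a finite random variable. Hence
\[
Y_{n_+}(\hat\alpha_n-\alpha)=(1-\lambda^{-2})\sum_{0\le j<n/8}\lambda^{-j}\e_{n_++1-dj}+o_\pr(1).
\]
In (b), the same formula holds for $\hat\beta_n$ with the last time in the lower regime, and it involves the errors of the other parity.

As in \cite{LLS}, we finish by splitting the sample. The event $\mathcal E$, the almost sure limits and the value of $n-n_+$ can be approximated in probability by $\F_{[n/2]}$-measurable variables. For each fixed value of $n-n_+$, the sums above are independent of $\F_{[n/2]}$, and converge in law to $\zeta_1$ and $\zeta_2$. The theorem follows. \qed

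\section{A further result when $r$ is unknown}

Let $r$ lie in the interior of a compact interval $\Theta$. Let $(\tilde\alpha_n,\tilde\beta_n,\tilde r_n)$ minimize
\[
\sum_{t=1}^{n-1}\big(Y_{t+1}-aY_tI\{Y_t>s\}-bY_tI\{Y_t\le s\}\big)^2
\]
over $(a,b,s)\in\mathbb R^2\times\Theta$, with $\tilde r_n$ the smallest minimizing $s$. In the ergodic case, Chan \cite{Chan} obtained rate $n$ and a compound Poisson limit. The null recurrent case is left open in \cite{GTY} and, for Bayes estimators, in \cite{CK}.

Rate $\sqrt n$ and Poisson limits directed by local time were recently found in two other models. Brutsche, Hahn and Rohde \cite{BHR} treat a volatility threshold in a diffusion. Chen and Stengos \cite{CS} treat a threshold regression, under independence assumptions that exclude lagged dependent variables. We prove the corresponding result for \eqref{model}.

Put $d=\alpha-\beta$. Let $\mathcal P$ be a right-continuous two-sided compound Poisson process of unit rate, independent of $W$, with $\mathcal P(0)=0$. Moving away from zero, its jumps are distributed as $d^2r^2+2dr\e$ on the right and $d^2r^2-2dr\e$ on the left. Let $\mathcal M$ be its smallest minimizer.

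\begin{theorem}
Consider Case I or II with $dr\ne0$. Suppose that $\e$ has a positive continuous density $f$ with $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}f<\infty$. Let $p(x)=\int f(x-T(y))\,\pi(dy)$ be the density of the measure $\pi$ of Lemma \ref{harris}. Then
\[
\sqrt n(\tilde r_n-r)\Rightarrow\frac{\mathcal M}{p(r)\ell}.
\]
The limit laws in Theorems \ref{t1}--\ref{t3} remain valid for $(\tilde\alpha_n,\tilde\beta_n)$.
\end{theorem}

\begin{proof}
Here $r^*=\infty$. Put $\Lambda_k(x)=\sum_{t<k}f(x-T(Y_t))$. By Lemma \ref{occ}, the function $y\mapsto\sup_{x\in\Theta}f(x-T(y))$, summed along the chain up to time $n$, has mean $O(\sqrt n)$. So it is $\pi$-integrable, and $p$ is continuous and positive. Apply Lemma \ref{harris} on a finite grid of $x$, and to the moduli of continuity in $x$. This gives
\begin{equation}\label{Lam}
\sup_{x\in\Theta}|n^{-1/2}\Lambda_k(x)-p(x)\ell_{nk}|\simeq0.
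\end{equation}

\emph{Step 1: the misclassified observations.} Let $J_s$ be $(r,s]$ or $(s,r]$, according to the sign of $s-r$. Put
\[
q(s)=\sum_{t=1}^{n-1}Y_t^2I\{Y_t\in J_s\},\qquad u(s)=\sum_{t=1}^{n-1}Y_t\e_{t+1}I\{Y_t\in J_s\}.
\]
For $\phi(x,e)$ equal to $x^2$, $(xe)^+$ or $(xe)^-$, let $A_\phi(s)=\sum_{t=1}^{n-1}\phi(Y_t,\e_{t+1})I\{Y_t\in J_s\}$. Centring first given $\F_t$ and then given $\F_{t-1}$ produces two martingales, whence
\[
\ep\Big(A_\phi(s)-\int_{J_s}\ep\phi(x,\e)\,\Lambda_{n-1}(x)\,dx\Big)^2\le C\sqrt n\,|s-r| .
\]
Apply Chebyshev's inequality at the points $|s-r|=K(1+\delta)^j/\sqrt n$ and at the ends of $\Theta$. The probability of a deviation above $\delta\sqrt n|s-r|$ at any of them is at most $C\delta^{-3}/K$. Between these points $A_\phi$ is monotone.

Now $\ep(x\e)^+=\ep(x\e)^-$, and $\int_{J_s}x^2p(x)\,dx\ge|s-r|/C$ because $r\neq0$. With \eqref{Lam}, it follows that
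\begin{equation}\label{ratio}
\sup_{s\in\Theta,\ |s-r|\ge K/\sqrt n}|u(s)|/q(s)\to0
\end{equation}
in probability, as $n\to\infty$ and then $K\to\infty$. Also $q(s)>0$ throughout this range, with probability tending to one.

\emph{Step 2: the rate.} Let $Q^+,Q^-$ be the denominators of $\hat\alpha_n,\hat\beta_n$, and put $\hat d=\hat\alpha_n-\hat\beta_n$. Let $D_n(s)$ be the minimal sum of squares at $s$ minus that at $r$. For $s>r$, put $\hat u=u-(\hat\alpha_n-\alpha)q$. Expanding around $(\hat\alpha_n,\hat\beta_n)$ and using the normal equations gives
\begin{equation}\label{D}
D_n(s)=\hat d^2q+2\hat d\hat u-\frac{(\hat u+\hat dq)^2}{Q^-+q}-\frac{\hat u^2}{Q^+-q}.
\end{equation}
For $s<r$, exchange the two regimes, which changes the sign of $\hat d$.

By Lemma \ref{harris}, $\sup_sq(s)=O_\pr(\sqrt n)$. The parts of $Q^\pm$ coming from outside $\Theta$ are of order at least $\sqrt n$. So the ratios of $q$ to $Q^\pm$, and to the denominators in \eqref{D}, are $O_\pr(1)$ uniformly in $s$. If $|\hat u|\le\delta q$, then
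\[
\frac{D_n(s)}q\ge\frac{\hat d^2Q^-}{Q^-+q}-4\delta|\hat d|-\delta^2-\frac{\delta^2q}{Q^+-q}.
\]
The estimators $\hat\alpha_n,\hat\beta_n$ are consistent. Hence, by \eqref{ratio}, $D_n(s)>0$ for all $|s-r|\ge K/\sqrt n$, with probability close to one when $K$ is large. Thus $\tilde r_n-r=O_\pr(n^{-1/2})$.

\emph{Step 3: the local limit.} Let $B_n=[r-K/\sqrt n,\,r+K/\sqrt n]$. The expected number of visits to $B_n$ is bounded, and that of consecutive visits is $O(n^{-1/2})$. On $B_n$, \eqref{D} gives, uniformly,
\begin{equation}\label{loc}
D_n(s)=d^2q(s)+2d\,\mathrm{sgn}(s-r)\,u(s)+o_\pr(1).
\end{equation}
Let $\phi(w,e)$ be bounded and continuous, and zero for $|w|\ge K$. In Lemma \ref{mix}, take
\[
z_t=I\{Y_{t-1}\notin B_n\}\,\phi(\sqrt n(Y_t-r),\e_{t+1}),
\]
which is $\G_t$-measurable. Then
\[
a_t=\frac{I\{Y_{t-1}\notin B_n\}}{\sqrt n}\int(\ep e^{i\phi(w,\e)}-1)\,f\big(r+w/\sqrt n-T(Y_{t-1})\big)\,dw .
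\]
The indicator has a negligible effect on both $\sum z_t$ and $\sum a_t$. By \eqref{Lam}, the lemma applies with $\psi=p(r)\int(\ep e^{i\phi(w,\e)}-1)\,dw$. So the points $(\sqrt n(Y_t-r),\e_{t+1})$ converge to a process that, given $W$, is Poisson with intensity $p(r)\ell\,dw\,f(e)\,de$.

The function $w\mapsto D_n(r+w/\sqrt n)$ is a step function which jumps only at these points. By \eqref{loc}, its jump locations and values converge jointly to those of $w\mapsto\mathcal P(p(r)\ell w)$. This limit tends to infinity in both directions, and a.s.\ takes distinct values on distinct intervals of constancy. Together with Step 2, this proves the convergence of the smallest minimizer.

Finally, $q(\tilde r_n)$ and $u(\tilde r_n)$ are $O_\pr(1)$. Hence $\tilde\alpha_n-\hat\alpha_n=O_\pr(1/Q^+)$ and $\tilde\beta_n-\hat\beta_n=O_\pr(1/Q^-)$. These differences are negligible in Theorems \ref{t1}--\ref{t3}.
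\end{proof}

\end{document}
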